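\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[round]{natbib}
\newcommand{\eQ}{\varepsilon_Q}
\newcommand{\eg}{\varepsilon_g}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\aud}{\widehat\psi_{\mathrm{aud}}}
\newcommand{\qed}{\hfill$\square$}
\title{How Much Cross-Fitting Is Necessary? Sharp Limits on Data Reuse in Survey-Weighted Causal Machine Learning}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
With black-box learners, no estimator can replace holding out data, but far less needs to be held out than cross-fitting does. We study the population average treatment effect from $m$ primary sampling units (PSUs), with independent observations as a special case. The outcome and propensity learners have out-of-sample errors $\eQ$ and $\eg$, and the outcome learner has in-sample error $\tau$. The analyst may refit them adaptively, change outcomes and weights, and add synthetic records, but may withhold at most $k$ PSUs from the outcome learner. We prove that the minimax error over all such procedures is, up to constants,
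\[
m^{-1/2}+\eQ\eg+\min\{\eg,\ \tau/\sqrt{k+1}\}.
\]
Without hold-outs the doubly robust product rate is therefore unattainable, and folds that leave a member of every PSU in the training set do not restore it. When the outcome learner is uniformly accurate and has bounded entropy, we show that the price of a single fit is given by Dudley's entropy integral, so the Donsker boundary binds every estimator. In the usual product-rate regime, equivalence to the oracle estimator is possible if and only if $\tau^2(m-k)/(k+1)\to0$. An estimator that audits the full-sample fit on $k$ random PSUs attains this threshold and has valid design-based intervals. For cube-root learners it needs only $k\gg m^{1/3}$. Without in-sample consistency, almost every PSU must be held out.
\end{abstract}

\section{Introduction}

\textbf{Background and Motivation}: Targeted maximum likelihood estimation (TMLE) and double machine learning estimate causal effects at the parametric rate from nuisance fits that converge more slowly \citep{vdl,chern}. Their standard theory requires either that the fits lie in a Donsker class or that each observation be evaluated with fits trained on other observations \citep{schick,zheng}. The second route, cross-fitting, is now the default.

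\citet{karim} develops it for stratified multistage surveys and argues that it is indispensable. Beyond the Donsker boundary, on this account, valid inference requires folds made of whole primary sampling units (PSUs). That paper proves that such folds suffice. Its evidence that they are necessary is a simulation of several particular estimators.

\textbf{Challenges in Proving Necessity}: The failure of one estimator does not show that a better one would fail. An analyst might try to remove overfitting bias by targeting, calibration, higher-order corrections, reweighting, or refitting on perturbed outcomes. The existing negative results leave these possibilities open. \citet{chern} exhibit an overfitted learner that biases the usual estimator. \citet{newey} and \citet{mcgrath} compare splitting schemes for specific estimators. \citet{chen} show that stable learners need no splitting, and that stochastic equicontinuity can fail at the edge of their stability condition. For correlated data, \citet{balkus} argue that folds can typically ignore the correlation.

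Lower bounds over all estimators come from the structure-agnostic framework of \citet{bkw}, in which only the accuracy of the nuisance fits is known. \citet{jin} show that the product of the two errors is unimprovable for the average treatment effect (ATE). \citet{guetal}, \citet{gu} and \citet{hu} refine the black-box model. This literature takes held-out data for granted. To our knowledge, no earlier lower bound covers all estimators that reuse their training data, even for independent observations.

\textbf{Contributions}: We count held-out PSUs as a resource and determine what it buys. First, we find the minimax error for every number $k$ of held-out PSUs (Theorem 1). At $k=0$ it is of first order in the nuisance errors, even when the learner is least squares over a convex class containing the truth. Second, we find the minimax error under an arbitrary entropy bound (Theorem 2). It is governed by Dudley's integral, which makes the Donsker boundary a property of the estimation problem. Third, we give a necessary and sufficient condition on $k$ for equivalence to the oracle estimator (Theorem 3). A simple audited estimator attains it, and needs only a vanishing fraction of the PSUs when the learner is consistent in sample.

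\textbf{Aims and roadmap}: Section 2 defines the procedures over which we optimize. Section 3 gives the estimator, Section 4 the theorems, and Section 5 their implications and limits. All proofs are in Appendices A--E.

\section{Notation, Estimand, and Assumptions}

\textbf{Notation.} The sample consists of $m\ge2$ independent PSUs, grouped into strata. PSU $j$ contains records $O_{ji}=(C_{ji},A_{ji},Y_{ji})$, with confounders in $\mathbb R^d$ and binary treatment and outcome, and weights $w_{ji}>0$. PSU sizes and dependence within a PSU are unrestricted. We assume $W_j=\sum_iw_{ji}\in[1/B,B]$ and put $W=\sum_jW_j$. Independent observations correspond to one record of weight one per PSU. For a function $f(a,c)$, or a function of $c$ alone, let
\[
\|f\|_j^2=W_j^{-1}\sum_iw_{ji}\max_af(a,C_{ji})^2 .
\]

\textbf{Estimand.} Let $P_jf=E\sum_iw_{ji}f(O_{ji})$. The population law is $P_0=\sum_jP_j/EW$, with outcome regression $Q_0(a,c)$ and propensity $g_0(c)$. The target is $\Psi=P_0\{Q_0(1,C)-Q_0(0,C)\}$, which is the ATE under consistency and conditional exchangeability. We assume $\delta\le g_0\le1-\delta$ for a fixed $\delta\in(0,1/4]$. Constants in $\lesssim$ and $\asymp$ depend only on $B$ and $\delta$ unless stated otherwise.

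\textbf{Sampling assumption.} Every $P_j$ has the same conditional law of $(A,Y)$ given $C$. This is automatic when the PSUs are identically distributed, however informative the weights. With heterogeneous strata it says that the strata are non-informative given the confounders.

\textbf{Learners.} A \emph{list} is a finite collection of records $(c,a,y,w)$ with $y\in[0,1]$ and $w>0$. An outcome learner is a possibly randomized map from lists to functions $Q(a,c)\in[0,1]$. A propensity learner maps lists to functions $g(c)\in[\delta,1-\delta]$. Internal tuning and cross-validation are part of the learner. We write $\widehat Q$ for the outcome fit on the full sample, and $\widehat Q^{-F},\widehat g^{-F}$ for the fits that omit a set $F$ of PSUs. An \emph{instance} is a law for the sample together with the two learners.

\textbf{Inferential framework.} A \emph{procedure} sees the whole sample but not the instance. It makes finitely many calls to the learners, on any lists it likes, and receives the entire fitted function each time. It may randomize and may choose each list after seeing earlier answers. It then reports an estimate or an interval.

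A list \emph{retains} PSU $j$ if two conditions hold:
\begin{enumerate}
\item[(i)] it contains the pair $(C_{ji},A_{ji})$ of at least one member;
\item[(ii)] it never pairs a member's covariate value with a treatment that the sample does not show at that value.
\end{enumerate}
Otherwise the list \emph{holds out} PSU $j$. A procedure has \emph{budget} $k\in\{0,\dots,m\}$ if, on every run, at most $k$ distinct PSUs are ever held out in calls to the outcome learner.

A single fit has budget $0$ and PSU-level cross-fitting has budget $m$. Changing outcomes, changing positive weights, adding records at new covariate values and dropping some members of a PSU are all free. So are all calls to the propensity learner, and any models the analyst fits without the two learners. These freedoms only strengthen a lower bound.

\section{Methods}

\subsection{Survey-weighted scores}

Let $\alpha_g(O)=A/g(C)-(1-A)/\{1-g(C)\}$ and
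\[
\phi(O;Q,g)=Q(1,C)-Q(0,C)+\alpha_g(O)\{Y-Q(A,C)\},\qquad T_j(Q,g)=\sum_iw_{ji}\phi(O_{ji};Q,g).
\]
The \emph{oracle estimator} is $\psi^\circ=W^{-1}\sum_jT_j(Q_0,g_0)$. For independent, identically distributed observations it is semiparametrically efficient.

\subsection{The audited estimator}

Divide the PSUs into two fixed halves, and let $\widehat g_j$ be the propensity fit on the half not containing $j$. Fit $\widehat Q$ on the full sample. Then draw an \emph{audit set} $J$ of $k$ PSUs by simple random sampling, independently of the data and of these fits. If $k\le\lceil m/2\rceil$, put $\widehat Q_j=\widehat Q^{-J}$ for $j\in J$. For larger $k$, halve $J$ and let $\widehat Q_j$ omit the half containing $j$. Define
\begin{equation}\label{eq:aud}
\aud=\frac1W\bigg[\sum_{j=1}^mT_j(\widehat Q,\widehat g_j)+\frac mk\sum_{j\in J}\big\{T_j(\widehat Q_j,\widehat g_j)-T_j(\widehat Q,\widehat g_j)\big\}\bigg],
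\end{equation}
with no second sum when $k=0$. At $k=m$ this is the cross-fitted estimator. For $k\le\lceil m/2\rceil$ it uses at most two outcome fits. If $\widehat Q$ is replaced by its targeted update, the first sum gives the TMLE. Our upper bounds for \eqref{eq:aud} then hold with $\tau$ read as the in-sample error of the updated fit.

The second sum estimates the overfitting bias of the first. Its terms are only as large as the fitting errors, which is why a small audit can suffice. The device is the difference estimator of two-phase sampling \citep{sarndal}. \citet{magnusson} use it to subsample leave-one-out cross-validation.

\subsection{The design-based variance}

Put $\widehat Q_j=\widehat Q$ for $j\notin J$, and let $\widehat u_j=T_j(\widehat Q_j,\widehat g_j)-\aud W_j$. If stratum $h$ has $m_h\ge2$ PSUs, the usual linearization variance is
\begin{equation}\label{eq:var}
\widehat{\mathrm{se}}^2=\frac{v(\widehat u)}{W^2},\qquad v(x)=\sum_h\frac{m_h}{m_h-1}\sum_{j\in h}(x_j-\bar x_h)^2 .
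\end{equation}

\section{Minimax and Asymptotic Theory}

\textbf{Conditions on the learners.} Fix $0<\eQ\le\tau\le1$ and $0<\eg\le1$.
\begin{enumerate}
\item[(C1)] \emph{Out-of-sample accuracy}: for every fixed set $F$ of at most $\lceil m/2\rceil$ PSUs and every $j\in F$, $E\|\widehat Q^{-F}-Q_0\|_j^2\le\eQ^2$ and $E\|\widehat g^{-F}-g_0\|_j^2\le\eg^2$.
\item[(C2)] \emph{In-sample accuracy}: $m^{-1}\sum_jE\|\widehat Q-Q_0\|_j^2\le\tau^2$.
\item[(C3)] \emph{Bounded complexity} (Theorem 2 only): the fits $\widehat Q$ and $\widehat Q^{-F}$ above are within $\eQ$ of $Q_0$ in supremum norm. All outputs of the outcome learner lie in a nonrandom class that can be covered by $e^{H(u)}$ supremum-norm balls of radius $u$, for each $u\in(0,\eQ]$. The class is not disclosed to the procedure.
\end{enumerate}
The case $\tau=\eQ$ describes a learner that is as accurate on its training points as elsewhere. The case $\tau=1$ imposes nothing in sample and admits interpolating learners.

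\medskip\noindent\textbf{Theorem 1 (The price of data reuse).} \emph{For all $m\ge2$ and $0\le k\le m$,}
\begin{equation}\label{eq:main}
\inf_{\widehat\psi}\ \sup\ E|\widehat\psi-\Psi|\ \asymp\ \frac1{\sqrt m}+\eQ\eg+\min\Big\{\eg,\frac{\tau}{\sqrt{k+1}}\Big\}.
\end{equation}
\emph{The infimum is over procedures with budget $k$, and the supremum is over instances satisfying (C1)--(C2). The lower bound holds for any prescribed strata, PSU sizes and weights. Its last term is already forced by instances in which the propensity learner ignores the data and the outcome learner}
\begin{enumerate}
\item[(i)] \emph{is weighted least squares over a convex class containing $Q_0$;}
\item[(ii)] \emph{is within $\tau$ of $Q_0$ in supremum norm on every list;}
\item[(iii)] \emph{equals $Q_0$ at every covariate value absent from the list.}
\end{enumerate}

The first two terms are the known rate with independent training data \citep{bkw,jin}. The third is the cost of reuse. The rate is attained by \eqref{eq:aud}, or by inverse probability weighting when $\eg$ is the smaller entry of the minimum.

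For example, let $\eQ=\eg=\tau=m^{-1/3}$. Cross-fitting has error of order $m^{-1/2}$. Every procedure with $k=0$ has worst-case error of order at least $m^{-1/3}$, the rate of the uncorrected plug-in estimator.

\textbf{Why no correction can work.} Observed outcomes can check a fit only at the treatment actually received. Training on a unit can also move its \emph{counterfactual} prediction, and this movement can exactly conceal the confounding that the propensity fit missed. We construct populations with different ATEs in which the data and all in-sample fits have the same law. Holding out a PSU supplies one measurement of the movement, with noise of size $\tau$. Hence $k$ hold-outs determine it only to within $\tau/\sqrt k$.

\medskip\noindent\textbf{Theorem 2 (The Donsker boundary).} \emph{Fix an integer $L\ge2$ and any nonincreasing function $H\ge100\log(2L)$ on $(0,\eQ]$. Put}
\[
I_m=\int_0^{\eQ}\min\Big\{1,\sqrt{H(u)/m}\Big\}\,du .
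\]
\emph{Over procedures with budget $k$ and at most $L$ calls to the outcome learner, and instances satisfying (C1) and (C3),}
\begin{equation}\label{eq:dudley}
\inf_{\widehat\psi}\ \sup\ E|\widehat\psi-\Psi|\ \asymp\ \frac1{\sqrt m}+\eQ\eg+\min\Big\{\eg,\frac{\eQ}{\sqrt{k+1}},I_m\Big\}.
\end{equation}
\emph{The constants depend only on $B$, $\delta$ and $L$.}

\medskip
Take $k=0$ and $H(u)\asymp u^{-p}$. Suppose that both learners converge more slowly than $m^{-1/2}$, with $\eQ\eg=O(m^{-1/2})$. The best worst-case error is then of order
\[
m^{-1/2}\ \ (p<2),\qquad \min\Big\{\eg,\frac{\log(\eQ\sqrt m)}{\sqrt m}\Big\}\ \ (p=2),\qquad \min\{\eg,\eQ,m^{-1/p}\}\ \ (p>2).
\]
A root-$m$ single-fit estimator thus exists exactly when $p<2$, that is, when the entropy integral converges. Because \eqref{eq:dudley} contains a minimum, partial complexity control and a small audit cannot be combined to beat the better of the two. For constant $H=K$, the last two entries merge into $\eQ/\sqrt{1+k+m/K}$, up to constants. Confining the learner to $e^K$ functions is worth as much as holding out $m/K$ PSUs.

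\medskip\noindent\textbf{Theorem 3 (The threshold for valid inference).} \emph{Let $m\to\infty$ with $\eQ,\eg\to0$, $\sqrt m\,\eQ\eg\to0$ and $\sqrt m\,\eg\to\infty$. Consider instances satisfying (C1)--(C2), and put}
\[
\gamma_m=\tau^2\,\frac{m-k}{k+1}.
\]
\begin{enumerate}
\item[(a)] \emph{Procedures with budget $k$ and $\sup E|\widehat\psi-\psi^\circ|=o(m^{-1/2})$ exist if and only if $\gamma_m\to0$. In that case $\aud$ is one.}
\item[(b)] \emph{Let $\gamma_m\to0$. Suppose that PSUs are identically distributed within strata, that every $m_h\ge2$, and that $s_m^2=\sum_j\operatorname{Var}\{T_j(Q_0,g_0)-\Psi W_j\}$ satisfies $\liminf s_m^2/m>0$. Then}
\[
W^2\widehat{\mathrm{se}}^2/s_m^2\xrightarrow{p}1,\qquad(\aud-\Psi)/\widehat{\mathrm{se}}\xrightarrow{d}\mathcal N(0,1).
\]
\item[(c)] \emph{Let $\gamma_m\to\infty$. For every interval $\mathcal I$ produced with budget $k$ and every fixed $M>0$, the infimum over instances of $\Pr(\Psi\in\mathcal I,\ |\mathcal I|\le M/\sqrt m)$ tends to zero.}
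\end{enumerate}

For $\tau=m^{-\beta}$ with $0<\beta\le1/2$, the condition in (a) is $k\gg m^{1-2\beta}$. For $\tau$ bounded away from zero it is $k/m\to1$, so essentially full cross-fitting is necessary.

\textbf{Scope: individual-level folds and internal cross-validation.} If every training set contains a member of every PSU, the budget is zero, however many folds and repetitions are used. This is the typical outcome when large PSUs are split into folds by individual. In our hard instances the members of a PSU share $(C,A)$, as with an area-level exposure. For the reuse term their outcomes may even be conditionally independent. There is no conflict with the theorem of \citet{balkus}, whose absolute continuity assumption excludes shared variables of this kind. Internal cross-validation gives no protection either. By property (iii), the learner in Theorem 1 makes perfect predictions at new covariate values, so validation on other PSUs gives no reason to discard it.

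\section{Discussion}

\textbf{Contributions}: Theorems 1 and 2 prove, over all estimators, the necessity of cluster-level hold-outs that \citet{karim} observed for particular ones. Theorem 3 determines how many are needed.

\textbf{Practical implications}: If the outcome learner is consistent at its own training points, the full-sample fit and one refit omitting a fixed fraction of the PSUs are first-order equivalent to full cross-fitting. If $\tau=o(m^{-1/4})$, omitting $\lceil\sqrt m\rceil$ PSUs is enough, and both fits use almost all the data. If in-sample consistency cannot be assumed, as with fully grown forests, full PSU-level cross-fitting remains the appropriate default.

\textbf{Limitations and future work}: The lower bounds are worst-case statements about learners known only through their accuracy and complexity, with an unknown covariate distribution. Further knowledge, such as stability \citep{chen}, can remove the need for hold-outs. The accuracy levels are assumed, not estimated. Theorem 1 allows any number of fits, but the constants in Theorem 2 depend on $L$, and we do not know the rate under (C3) with unlimited fits. We treat independent PSUs with known weights and do not cover calibration or finite-population corrections. We have not evaluated \eqref{eq:aud} numerically.

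\textbf{Conclusion}: For black-box causal machine learning, holding out data is a requirement of the problem. The unit to hold out is the cluster, and the number required is set by the in-sample error of the outcome learner.

\appendix

\section{Upper bounds}

\textbf{Proposition 1.} \emph{Under (C1)--(C2), for $1\le k\le m$,}
\[
E|\aud-\psi^\circ|\lesssim\eQ\eg+\frac{\eg}{\sqrt m}+\frac{\eQ}{\sqrt k}+\tau\sqrt{\frac1k-\frac1m}.
\]
\emph{For $k=0$, $E|\aud-\psi^\circ|\lesssim\eg/\sqrt m+\tau$.}

\medskip\noindent\emph{Proof.} Define
\begin{align*}
\Lambda_j(f;g)&=\sum_iw_{ji}\{f(1,C_{ji})-f(0,C_{ji})-\alpha_g(O_{ji})f(A_{ji},C_{ji})\},\\
\Delta_j(g)&=T_j(Q_0,g)-T_j(Q_0,g_0).
\end{align*}
Then $T_j(Q,g)=T_j(Q_0,g_0)+\Delta_j(g)+\Lambda_j(Q-Q_0;g)$. For nonrandom $f$ and $g$, the sampling assumption gives $E\Delta_j(g)=E\Lambda_j(f;g_0)=0$. By Cauchy--Schwarz,
\begin{equation}\label{eq:cs}
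|\Delta_j(g)|\lesssim\|g-g_0\|_j,\quad|\Lambda_j(f;g)|\lesssim\|f\|_j,\quad|\Lambda_j(f;g)-\Lambda_j(f;g_0)|\lesssim\|f\|_j\|g-g_0\|_j .
\end{equation}
With $x_j=\Lambda_j(\widehat Q-Q_0;\widehat g_j)$,
\[
\frac Wm(\aud-\psi^\circ)=\frac1m\sum_j\Delta_j(\widehat g_j)+\frac1k\sum_{j\in J}\Lambda_j(\widehat Q_j-Q_0;\widehat g_j)+\Big\{\frac1m\sum_jx_j-\frac1k\sum_{j\in J}x_j\Big\}.
\]

In the first term, the summands in either half are independent and centered given the fit on the other half. Its mean absolute value is therefore $\lesssim\eg/\sqrt m$.

In the second term, condition on $J$ and its halves. Replacing $\widehat g_j$ by $g_0$ costs $\lesssim\eQ\eg$, by \eqref{eq:cs} and (C1). The summands that share an outcome fit are then independent and centered given that fit. They contribute $\lesssim\eQ/\sqrt k$.

The $x_j$ are independent of $J$. Given them, the third term is the error of a simple random sample mean, with second moment at most $(1/k-1/m)\sum_jx_j^2/(m-1)$. Apply \eqref{eq:cs}, (C2) and $W\ge m/B$.

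For $k=0$, only the first term and $m^{-1}\sum_jx_j$ remain, and the latter has mean absolute value $\lesssim\tau$. \qed

\medskip\noindent\emph{Upper bound in Theorem 1.} The variables $u_j=T_j(Q_0,g_0)-\Psi W_j$ are independent and bounded, with $\sum_jEu_j=0$. Since $\psi^\circ-\Psi=\sum_ju_j/W$, we have $E|\psi^\circ-\Psi|\lesssim m^{-1/2}$. Proposition 1, with audit size $\min\{k,\lceil m/2\rceil\}$, gives error $\lesssim m^{-1/2}+\eQ\eg+\tau/\sqrt{k+1}$ from at most two outcome fits.

The weighting estimator $W^{-1}\sum_jT_j(0,\widehat g_j)$ uses no outcome fit. Replacing $\widehat g_j$ by $g_0$ in it costs $\lesssim\eg$, and the result has error $\lesssim m^{-1/2}$ by the argument used for $\psi^\circ$. Take the better of the two estimators. \qed

\medskip\noindent\emph{Upper bound in Theorem 2.} Condition (C3) implies (C2) with $\tau=\eQ$, so only the entry $I_m$ is new. Use \eqref{eq:aud} with $k=0$. By \eqref{eq:cs}, $m^{-1}\sum_jx_j$ differs in mean by $\lesssim\eQ\eg$ from $\mathbb X(\widehat Q)$, where $\mathbb X(f)=m^{-1}\sum_j\Lambda_j(f-Q_0;g_0)$.

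The process $\mathbb X$ is centered, vanishes at $Q_0$, and satisfies $|\mathbb X(f)-\mathbb X(f')|\lesssim\|f-f'\|_\infty$. By Hoeffding's inequality its increments are sub-Gaussian with scale $\lesssim\|f-f'\|_\infty/\sqrt m$. Dudley's bound \citep[Theorem 5.22]{wain} controls the expected supremum of such a process by its oscillation at any scale plus the entropy integral above that scale. Over the members of the class within $\eQ$ of $Q_0$, it gives
\[
E\sup_f|\mathbb X(f)|\lesssim\inf_{0<z\le\eQ}\Big\{z+\int_z^{\eQ}\sqrt{H(u)/m}\,du\Big\}=I_m .
\]
The equality holds because $H$ is nonincreasing. \qed

\section{Populations that in-sample fits cannot distinguish}

We repeatedly use Le Cam's inequality. If two laws are at total variation distance $\TV$, then for any statistic $T$ and numbers $\theta,\theta'$,
\begin{equation}\label{eq:lecam}
E|T-\theta|+E'|T-\theta'|\ge|\theta-\theta'|(1-\TV).
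\end{equation}

\textbf{One unit.} Fix $t\in(0,1/2]$. Let $V_0,V_1$ be angles modulo $2\pi$ with density $p(v)=(1+\frac12\sin v)/(2\pi)$, and let $Z_0,Z_1$ be fair signs, all independent. Call $\xi=(V_0,Z_0,V_1,Z_1)$ a \emph{label}, and denote its law by $\nu$. Put $U_a=V_a-tZ_a$ and $q(u)=\frac12+\frac14\cos u$, so that $|q(U_a)-q(V_a)|\le t/4$. Then
\[
r(u):=E_\nu(Z_1\mid U_1=u)=\frac{p(u+t)-p(u-t)}{p(u+t)+p(u-t)}=\frac{\cos u\,\sin t}{2+\sin u\,\cos t},\qquad|r|\le t .
\]
Under $\Pi_0$, let $\xi\sim\nu$, let $A$ be an independent fair bit, and let $Y\sim\mathrm{Bernoulli}\{q(U_A)\}$. For $\kappa\in[0,1/2]$, let $\Pi_\kappa$ have density
\[
\ell_\kappa(\xi,A)=\frac{1+\kappa Z_1}{\{1+\kappa r(U_1)\}^{A}}\in[2/5,2]
\]
with respect to $\Pi_0$. The \emph{visible part} of a unit is $X=(A,Y,U_A,V_{1-A})$.

\medskip\noindent\textbf{Lemma 1.}
\begin{enumerate}
\item[(a)] \emph{$E_0(\ell_\kappa\mid X)=1$ and $|\ell_\kappa-1|\le2\kappa$. Thus $\Pi_\kappa$ is a probability law, and the law of $X$ does not depend on $\kappa$.}
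\item[(b)] \emph{$E_\kappa(Y\mid\xi,A=a)=q(U_a)$, and $\Pi_\kappa(A=1\mid\xi)=1/\{2+\kappa r(U_1)\}$ is within $\kappa t/3$ of $1/2$.}
\item[(c)] \emph{$\psi_\kappa:=E_\kappa\{q(U_1)-q(U_0)\}=\kappa\sin(t)/32\ge\kappa t/34$.}
\end{enumerate}

\noindent\emph{Proof.} (a) Under $\Pi_0$, given $A=0$, the sign $Z_1$ is independent of $(Y,U_0,V_1)$. Given $A=1$, its conditional mean given $(Y,U_1,V_0)$ is $r(U_1)$. Both cases give $E_0(\ell_\kappa\mid X)=1$. The bound follows from $|r|\le1/2$ and $\kappa\le1/2$.

(b) The density does not involve $Y$. The propensity follows from Bayes' rule.

(c) The law of $U_0$ does not change with $\kappa$, nor does the law of $U_1$ on $\{A=1\}$. Also $\psi_0=0$. Since $\cos U_1=\cos V_1\cos t+Z_1\sin V_1\sin t$ and $E_\nu\sin V_1=1/4$,
\[
\psi_\kappa=\frac\kappa2E_\nu\{Z_1q(U_1)\}=\frac{\kappa\sin t}{8}E_\nu\sin V_1=\frac{\kappa\sin t}{32}.
\]
\qed

\textbf{Hiding the labels.} Choose $N$ covariate values, written $1,\dots,N$, and give them independent labels $\xi(c)\sim\nu$. Given the labels, define a population by
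\[
\Pr(C=c,A=a)=\frac{\ell_\kappa(\xi(c),a)}{2N\bar\ell},\qquad\bar\ell=\frac1{2N}\sum_{c,a}\ell_\kappa(\xi(c),a),\qquad Q_0(a,c)=q(U_a(c)).
\]
Its propensity is that of Lemma 1(b). Off these $N$ values, $Q_0$ and all fits equal $1/2$. Draw $m$ independent records $(C_j,A_j,Y_j)$, and give record $j$ to every member of PSU $j$. Fixed strata, sizes and weights play no role, so we take $W_j=1$. Members may instead receive conditionally independent outcomes, in which case $X$ includes all of them and Lemma 1 is unchanged. The propensity learner always returns $1/2$.

Define also a \emph{planted model}. In it, $C_1,\dots,C_m$ are distinct uniformly chosen values, the triples $(\xi(C_j),A_j,Y_j)$ are independent draws from $\Pi_\kappa$, and all other labels are independent draws from $\nu$.

\medskip\noindent\textbf{Lemma 2.} \emph{Fix $m,t,\kappa$ and let $N\to\infty$. Then $\Psi\to\psi_\kappa$ in probability. The total variation distance between the joint law of labels and sample and its planted version tends to zero.}

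\medskip\noindent\emph{Proof.} The law of large numbers gives $\bar\ell\to1$ and $\Psi\to\psi_\kappa$. Let $\mathcal E$ be the event that the $C_j$ are distinct. Relative to the unplanted law with $\kappa=0$, the two densities are
\[
\bar\ell^{-m}\prod_j\ell_\kappa(\xi(C_j),A_j)\qquad\text{and}\qquad\frac{1_{\mathcal E}}{\Pr_0(\mathcal E)}\prod_j\ell_\kappa(\xi(C_j),A_j).
\]
Their difference is bounded and tends to zero in probability. \qed

\medskip
A worst-case risk is at least the risk averaged over random instances, and estimates may be truncated to a fixed interval containing $\Psi$ and $\psi^\circ$. By Lemma 2 we may therefore prove lower bounds in the planted model, with target $\psi_\kappa$, and let $N\to\infty$ for each fixed $m$.

In that model, let $\Omega$ consist of the $C_j$, the visible parts $X_j$, the labels of all unsampled values, and the procedure's own randomization. It determines the sample, and by Lemma 1(a) its law does not depend on $\kappa$.

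\section{Lower bound in Theorem 1}

\textbf{The learner.} For $c\in\{1,\dots,N\}$ and $a\in\{0,1\}$, define the segment
\[
S_a(c)=\big\{(f_0,f_1):|f_a-q(U_a(c))|\le t/2,\ f_{1-a}=q(V_{1-a}(c))\big\}\subset[0,1]^2 .
\]
Let $\mathcal K_c$ be the convex hull of $S_0(c)$, $S_1(c)$ and the point $Q_0(\cdot,c)$. The learner minimizes weighted squared error over the convex class $\{f:f(\cdot,c)\in\mathcal K_c\text{ for all }c\}$. The problem separates over $c$, and we specify a minimizer in each case.
\begin{enumerate}
\item If the list has no record at $c$, return $Q_0(\cdot,c)$.
\item If all its records at $c$ have treatment $a$, return the point of $S_a(c)$ whose coordinate $f_a$ is closest to their weighted mean outcome. This is a minimizer because $S_a(c)$ and $\mathcal K_c$ have the same range of $f_a$.
\item If both treatments occur at $c$, return the unique minimizer.
\end{enumerate}

Take $t=\tau/2$. Every fit is within $t/2$ of $Q_0$, so (C2) and properties (i)--(iii) hold. The out-of-sample error at PSU $j$ vanishes unless $C_j$ also occurs in the training set, which has probability at most $5m/N$. Hence (C1) holds for every realization of the labels once $N$ is large and $\kappa t\le\eg$.

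\medskip\noindent\textbf{Lemma 3.} \emph{In the planted model, the output of a procedure with budget $k$ is a function of $\Omega$ and the labels of $k$ adaptively chosen PSUs. The laws of this information under $\kappa$ and under $0$ satisfy $\TV\le\kappa\sqrt{2k}$.}

\medskip\noindent\emph{Proof.} The learner does not depend on $\kappa$. Its answer at an unsampled value is determined by the list and $\Omega$. If the list retains PSU $j$, then case 2 applies at $C_j$ with $a=A_j$. The answer there depends on the label only through $(U_{A_j},V_{1-A_j})$, which is part of $X_j$. All answers can therefore be computed if $\xi(C_j)$ is revealed the first time PSU $j$ is held out. Reveal further labels at the end, if needed, to make the total $k$.

Given $\Omega$, the sampled labels are independent with laws $\Pi_\kappa(\cdot\mid X_j)$. Each PSU is chosen using only $\Omega$ and labels already revealed, so the unrevealed labels keep these conditional laws. By Lemma 1(a), $\Pi_\kappa(\cdot\mid X_j)$ has density $\ell_\kappa$ with respect to $\Pi_0(\cdot\mid X_j)$. The Kullback--Leibler divergence between them is at most $E_0\{(\ell_\kappa-1)^2\mid X_j\}\le4\kappa^2$. The chain rule bounds the total divergence by $4k\kappa^2$, and Pinsker's inequality completes the proof. \qed

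\medskip
\textbf{The reuse term.} Choose
\begin{equation}\label{eq:kappa}
\kappa=\min\Big\{\frac1{4\sqrt{k+1}},\frac{\eg}{t}\Big\}.
\end{equation}
Then $\TV\le0.4$. By \eqref{eq:lecam} and Lemma 1(c), the worst-case risk is at least $0.3\,\psi_\kappa\gtrsim\min\{\eg,\tau/\sqrt{k+1}\}$.

\textbf{The product term.} This is the familiar random-sign argument \citep{robins,bkw,jin}. Let both learners return $1/2$, and let $C$ be uniform on $N$ values. Under the null, $g_0=Q_0=1/2$. Under the alternative, take independent fair signs $\lambda(c)$ and
\[
g_0(c)=\tfrac12+\tfrac14\eg\lambda(c),\qquad Q_0(0,c)=\tfrac12,\qquad Q_0(1,c)=\tfrac12+\tfrac14\eQ\{\lambda(c)-\eg/2\}.
\]
Averaging over $\lambda(c)$ gives $Eg_0(c)=1/2$ and $E\{g_0(c)Q_0(1,c)\}=1/4$. When the $C_j$ are distinct, the sample thus has the same law in both cases. The ATEs are $0$ and $-\eQ\eg/8+o_p(1)$ as $N\to\infty$, so the risk is $\gtrsim\eQ\eg$.

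\textbf{The parametric term.} Let $C$ take two values, at which $Q_0(1,\cdot)$ equals $1/4$ and $3/4$. Put $Q_0(0,\cdot)=g_0=1/2$, and let both learners return the truth. Moving the probability of the second value from $1/2$ to $1/2+1/(4\sqrt m)$ changes $\Psi$ by $1/(8\sqrt m)$. The Kullback--Leibler divergence of the sample is at most $1/4$, so the risk is $\gtrsim m^{-1/2}$.

In the last two constructions, members of a PSU again share one record. The largest of the three bounds is at least a third of their sum, which proves \eqref{eq:main}. \qed

\section{Lower bound in Theorem 2}

The learners used for the product and parametric terms each have one output and satisfy (C3). Only the minimum in \eqref{eq:dudley} remains. We use the populations of Appendix B with $\kappa\in\{0,1/2\}$.

The learner must again move the counterfactual prediction at each training point from $q(U_{1-A})$ to $q(V_{1-A})$, but it now has limited entropy. We divide the movement among scales and produce each part by selecting from a random codebook. The selection rule is importance resampling, known in information theory as the likelihood encoder \citep{cuff}.

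\medskip\noindent\textbf{Lemma 4.} \emph{Let $\Gamma_1,\dots,\Gamma_n$ be independent with law $\mu$, and let $\rho=d\mu'/d\mu$ for a probability law $\mu'$. Select one of them with probability proportional to $\rho(\Gamma_i)$, arbitrarily if all weights vanish. The law of the selected point is within $(E_\mu\rho^2/n)^{1/2}$ of $\mu'$ in total variation.}

\medskip\noindent\emph{Proof.} Let $\Gamma^*$ be the selected point and $\bar\rho=n^{-1}\sum_i\rho(\Gamma_i)$. For any set $\mathcal S$, $\mu'(\mathcal S)=E\{\bar\rho\,1_{\mathcal S}(\Gamma^*)\}$. The distance is thus at most $E|\bar\rho-1|\le(E_\mu\rho^2/n)^{1/2}$. \qed

\medskip
All noise variables below have density $\omega(x)=\cos^2(\pi x/2)$ on $[-1,1]$. Since $\int\{(\sqrt\omega)'\}^2=\pi^2/4$,
\begin{equation}\label{eq:hell}
\int\big\{\sqrt{\omega(x-z)}-\sqrt{\omega(x)}\big\}^2dx\le\pi^2z^2/4 .
\end{equation}

\textbf{Step 1: scales.} Put $H_0=100\log(2L)$, and let $l_*\ge1$ be the smallest integer with $2^{l_*}H_0\ge m$. Set $e_{l_*}=0$. For $0\le l<l_*$ define, with $\sup\emptyset=0$,
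\begin{gather*}
e_l=\sup\{u\in(0,\eQ]:H(u)\ge2^lH_0\},\qquad b_l=(e_l-e_{l+1})/10,\\
K_l=2^{l-2}H_0,\qquad\bar\theta_l=\min\{1,\sqrt{K_l/m}\}.
\end{gather*}
Then $e_0=\eQ$. On $(e_{l+1},e_l)$ the integrand of $I_m$ is at most $\sqrt8\,\bar\theta_l$, so $\sum_lb_l\bar\theta_l\ge I_m/29$. Put
\[
s=\frac{\eQ}8,\qquad t=\min\Big\{\frac{I_m}{29},\ \frac{\eg}2,\ \frac{s}{10\sqrt{L(k+1)}}\Big\},
\]
and choose $\theta_l\in[0,\bar\theta_l]$ with $\sum_lb_l\theta_l=t$. Given the labels, let $d(a,c)=\{q(V_a(c))-q(U_a(c))\}/t$, so that $|d|\le1/4$.

\textbf{Step 2: the learner.} A level-$l$ \emph{codeword} is a random function on $\{0,1\}\times\{1,\dots,N\}$,
\[
\Gamma(a,c)=G(a,c)+\theta_l\,\sigma(a,c)\,d(a,c),
\]
with independent noises $G(a,c)$ and fair bits $\sigma(a,c)$. Call its law $\mu_l$. A \emph{pack} consists of $\lfloor e^{K_l}\rfloor$ independent codewords at each level $l$ and one further array $G_*$ of independent noises. Draw $10L^2$ independent packs. They are part of the instance, and their law given the labels does not depend on $\kappa$.

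For a list, let $D$ be the set of values in $\{1,\dots,N\}$ that occur in it with exactly one treatment, and call that treatment $a_c$. If $|D|>m$, the learner returns $1/2$. This never happens on a subsample of the data. Otherwise let $\mu_l'$ be the codeword law with the bits at each $c\in D$ fixed to $\sigma(a,c)=1\{a\ne a_c\}$. The learner picks a pack uniformly at random, selects a codeword $\Gamma_l^*$ at each level as in Lemma 4 with target $\mu_l'$, and returns
\begin{equation}\label{eq:out}
Q_0+sG_*+\sum_lb_l\Gamma_l^* .
\end{equation}

\textbf{Step 3: the conditions hold.} Codewords are bounded by $5/4$, so \eqref{eq:out} is within $\eQ/4$ of $Q_0$ and takes values in $[0,1]$. The propensity error is at most $t/6\le\eg$. At radius $\eQ$, two balls cover all outputs.

For $u<\eQ$, let $l$ be the largest index with $e_l>u$. Then $H(u)\ge2^lH_0$, and the levels above $l$ contribute at most $e_{l+1}/8\le u$ to \eqref{eq:out}. It suffices to take one ball for each choice of pack and of codewords up to level $l$, and one for the constant $1/2$. The logarithm of their number is at most
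\[
\log(20L^2)+\sum_{l'\le l}K_{l'}\le H_0/2+2^{l-1}H_0\le H(u).
\]
Thus (C1) and (C3) hold for every realization of the labels and packs.

\textbf{Step 4: an ideal learner.} Let the ideal learner use \eqref{eq:out} with a fresh $G_*$ and fresh exact draws $\Gamma_l^*\sim\mu_l'$ at each call with $|D|\le m$.

At one coordinate, let $\omega_0,\omega_1$ be the densities of a codeword given its bit, and let $\bar\omega=(\omega_0+\omega_1)/2$. For either bit $\sigma$, \eqref{eq:hell} gives
\[
\int\frac{\omega_\sigma^2}{\bar\omega}=1+\frac12\int\frac{(\omega_1-\omega_0)^2}{\omega_0+\omega_1}\le1+\int(\sqrt{\omega_1}-\sqrt{\omega_0})^2\le1+\theta_l^2/6 .
\]
At most $2m$ bits are fixed, so $E_{\mu_l}(d\mu_l'/d\mu_l)^2\le e^{m\theta_l^2/3}\le e^{K_l/3}$.

Given the labels, a pack not used before is independent of the current list. For such a pack, Lemma 4 shows that the real and ideal answers differ in total variation by at most $\sum_l\sqrt2\,e^{-K_l/3}\le3(2L)^{-8}$. The probability of reusing a pack within $L$ calls is at most $1/20$. Call the sample, the procedure's randomization and all answers the \emph{transcript}. Coupling call by call, the real and ideal transcripts are within $1/20+3L(2L)^{-8}<0.07$ in total variation.

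\textbf{Step 5: a reference learner.} Work in the planted model. Modify the ideal learner so that, at every sampled value $C_j$, it uses the bits $1\{a\ne A_j\}$ whether or not PSU $j$ is retained. Because $\sum_lb_l\theta_l=t$, its answers at $C_j$ are $q(U_{A_j})$ and $q(V_{1-A_j})$ plus independent noise. The reference transcript is then a function of $\Omega$ and independent randomness, so its law does not depend on $\kappa$.

To compare it with the ideal transcript, condition on everything except the arrays $G_*$. Given the earlier answers, the two learners receive the same list. Their answers are translates of $sG_*$ that differ in at most $2k$ coordinates, each by at most $t/4$. By \eqref{eq:hell}, each such coordinate has Hellinger affinity at least $1-\pi^2t^2/(128s^2)$. Integrating over the calls from last to first, the affinity $\mathcal A$ of the transcripts satisfies $1-\mathcal A\le kL\pi^2t^2/(64s^2)$. Hence
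\[
\TV\le\sqrt{2(1-\mathcal A)}\le\pi\sqrt{kL/32}\;t/s<0.06 .
\]

By Steps 4 and 5, the real transcripts under $\kappa=0$ and $\kappa=1/2$ are within $2(0.07+0.06)=0.26$ in total variation. Inequality \eqref{eq:lecam} and Lemma 1(c) give risk $\gtrsim t$, which proves \eqref{eq:dudley}. \qed

\section{Proof of Theorem 3}

\emph{(a) Sufficiency.} For $k\ge1$ we have $\tau^2(m-k)/k\le2\gamma_m$ and $m\eQ^2/k\le\eQ^2+2\gamma_m$. For $k=0$ we have $m\tau^2=\gamma_m$. In both cases Proposition 1 gives $\sup E|\aud-\psi^\circ|=o(m^{-1/2})$.

\emph{(a) Necessity.} Suppose that $\gamma_m\ge\gamma>0$ along a subsequence. Use the planted model with the least-squares learner of Appendix C. There $\psi^\circ$ is the average of $m$ independent copies of the score $\phi_\kappa$ formed with the nuisances of Lemma 1(b). Let $\eta>0$ be a small absolute constant.

Suppose first that $k+1\le\eta m$, and take $\kappa$ from \eqref{eq:kappa}. Put $\zeta(X)=E_0(\phi_0\mid X)$ and $\bar\zeta=m^{-1}\sum_j\zeta(X_j)$. We have $|\phi_\kappa-\zeta(X)|\lesssim t$, because $X$ determines $U_{1-A}$ to within $t$ and the propensity is within $t$ of $1/2$. Also $E_\kappa\zeta(X)=0$ by Lemma 1(a), and $E_\kappa\phi_\kappa=\psi_\kappa$. Therefore
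\[
E_\kappa|\psi^\circ-\bar\zeta-\psi_\kappa|\le c_1t/\sqrt m
\]
for an absolute constant $c_1$, and the same holds at $\kappa=0$. The statistic $\widehat\psi-\bar\zeta$ is a function of the information in Lemma 3. Applying \eqref{eq:lecam} to it gives
\[
\sup E|\widehat\psi-\psi^\circ|\ge0.3\,\psi_\kappa-c_1t/\sqrt m .
\]
Here $\psi_\kappa\gtrsim\min\{t/\sqrt{k+1},\eg\}$. For $\eta$ small and $m$ large, the subtracted term is at most half of the first, since $k+1\le\eta m$ and $\sqrt m\,\eg\to\infty$. As $\tau^2/(k+1)\ge\gamma/m$, the right side is at least a positive multiple of $m^{-1/2}$.

Suppose next that $k+1>\eta m$. With $\beta=\gamma\eta$, we then have $\tau^2\ge\beta$ and $m-k\ge\beta m$. Take $\kappa=0$ and condition on the information in Lemma 3. The signs $Z_{1-A_j}(C_j)$ of the $m-k$ unrevealed PSUs are independent and fair. Write $V^{(j)}=V_{1-A_j}(C_j)$. Then $\psi^\circ$ is a known quantity plus a combination of these signs with coefficients $\pm\sin t\,\sin V^{(j)}/(4m)$. By symmetry and Khintchine's inequality,
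\[
E|\widehat\psi-\psi^\circ|\gtrsim\frac tm\,E\Big(\sum_{j\text{ unrevealed}}\sin^2V^{(j)}\Big)^{1/2}.
\]
Choose $z>0$ with $\Pr_\nu(|\sin V_0|<z)\le\beta/4$. By Markov's inequality, with probability at least $1/2$, at most $\beta m/2$ of all PSUs have $|\sin V^{(j)}|<z$. The sum is then at least $z^2\beta m/2$, whichever PSUs were revealed. The risk is again at least a positive multiple of $m^{-1/2}$.

\emph{(b)} The $u_j$ of Appendix A are independent and bounded, so $\sum_ju_j/s_m\xrightarrow{d}\mathcal N(0,1)$. By (a), $W(\aud-\Psi)/s_m$ has the same limit.

Identical distribution within strata gives $Ev(u)=s_m^2$ for the form $v$ in \eqref{eq:var}. Changing one $u_j$ changes $v(u)$ by a bounded amount, so $\operatorname{Var}v(u)\lesssim m$ by the Efron--Stein inequality. Thus $v(u)/s_m^2\xrightarrow{p}1$. By \eqref{eq:cs},
\[
\frac1m\sum_jE\{T_j(\widehat Q_j,\widehat g_j)-T_j(Q_0,g_0)\}^2\lesssim\eg^2+\eQ^2+(1-k/m)\tau^2\to0 .
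\]
With $\aud-\Psi\xrightarrow{p}0$, this gives $\sum_j(\widehat u_j-u_j)^2=o_p(m)$. Since $\sqrt v$ is a seminorm with $v(x)\le2\sum_jx_j^2$, we obtain $v(\widehat u)/s_m^2\xrightarrow{p}1$. Slutsky's lemma completes the proof of (b).

\emph{(c)} Use the least-squares learner again. Fix an integer $n_0$ and put $\kappa_i=68Mi/(t\sqrt m)$ for $i=1,\dots,n_0$. Because $\gamma_m\to\infty$, we have $(k+1)\kappa_{n_0}^2\to0$. Because $\sqrt m\,\eg\to\infty$, eventually $\kappa_{n_0}t\le\eg$. All these instances are therefore admissible for large $m$. By Lemma 3, the law of the procedure's output under each is within $o(1)$ of its law under $\kappa=0$.

The targets $\psi_{\kappa_i}$ are at least $2M/\sqrt m$ apart. By Lemma 2, $\Psi$ is within $M/(4\sqrt m)$ of its target with probability tending to one as $N\to\infty$. An interval of length at most $M/\sqrt m$ can come within $M/(4\sqrt m)$ of only one target. The average over $i$ of $\Pr(\Psi\in\mathcal I,\ |\mathcal I|\le M/\sqrt m)$ is thus at most $1/n_0+o(1)$, and $n_0$ is arbitrary. \qed

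\end{document}
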